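\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Fundamental group of rank ultraproducts of matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every ultraproduct of complex matrix algebras of growing size, taken with respect to the rank metric, has trivial fundamental group. Hence there are, in ZFC, continuum many non-isomorphic universal linear sofic groups, and the first-order theories of the rank rings $M_n(\C)$ do not converge. The proof uses an arithmetical obstruction resembling that of Nawata and Watatani, with dimensions of representations of finite $p$-groups in place of traces of projections.
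\end{abstract}

\section{Introduction}

Let $\omega$ be a free ultrafilter on $\mathbb N$. One can form the metric ultraproduct along $\omega$ of the symmetric groups with the Hamming metric, of the matrix algebras with the normalized Hilbert--Schmidt norm, or of the matrix algebras with the normalized rank. These objects define the sofic, the hyperlinear and the linear sofic groups; see Arzhantseva and P\u aunescu \cite{AP} for the last class. In each case it is a basic problem whether the ultraproduct depends on $\omega$. If the continuum hypothesis fails, non-isomorphic ultraproducts can be produced by set-theoretic methods \cite{Th}, \cite{Lu}, \cite{AP}. Without this assumption, Alekseev and Thom \cite{AT1} found continuum many universal sofic groups, as conjectured by Thomas. Recently Ando and Goldbring \cite{AG} showed that tracial matrix ultraproducts have trivial fundamental group in the sense of Murray and von Neumann \cite{MN}, which answered a question of Popa. It follows that the theories of the tracial matrix algebras do not converge, a result also proved by Alekseev and Thom \cite{AT2}. To our knowledge the problem has remained open for the rank metric, where not even two non-isomorphic ultraproducts over $\C$ were known in ZFC.

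In this paper we solve the problem for the rank metric. Let $R$ be the rank ultraproduct of the algebras $M_{n_i}(\C)$, where $n_i\to\infty$. We show that for every prime $p$ the limit of $\log n_i$ modulo $\log p$ depends only on the abstract ring $R$. It even depends only on the unit group of $R$, and only on the first-order theory of $R$. Therefore $R$ is isomorphic to none of its proper corners or matrix rings. For example, the ultraproducts of $GL_{2^i}(\C)$ and of $GL_{3\cdot 2^i}(\C)$ are never isomorphic. Our argument has a parallel in the method of Nawata and Watatani \cite{NW}. They bound the fundamental group of a $C^*$-algebra by observing that it multiplies an arithmetical set of dimensions, the range of the trace on $K_0$, onto itself. This gives $p^{\mathbb Z}$ for the UHF algebra $M_{p^\infty}$. In our rings every real number is a dimension, so we use instead the set of amplifications which contain a definable irreducible $p$-group. This set is non-empty and lies in one coset of $p^{\mathbb Z}$.

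The plan of isolating a discrete subgroup by expanders and then applying a stability theorem is taken from \cite{AT1}, which builds on \cite{KT}. Both steps need new arguments here, because a ring isomorphism need not respect any norm or involution. For the first step we combine the dimension expanders of Lubotzky and Zelmanov \cite{LZ} with a rescaling in the manner of Kempf and Ness \cite{KN}. For the second, we know of no rank analogue of the uniform stability theorems of Gowers and Hatami \cite{GH} and of Becker and Chapman \cite{BC}; compare \cite{KZ}. We prove one for irreducible approximate representations of groups of Heisenberg type.

\section{Rank ultraproducts and internal representations}

Let $\omega$ be an ultrafilter on an arbitrary set $I$. Limits in $i$ are taken along $\omega$, and ``almost all $i$'' means all $i$ in some member of $\omega$. For groups $G_i$ we write $\prod_\omega G_i$ for the ordinary algebraic ultraproduct. Let $n=(n_i)$ be positive integers with $\lim n_i=\infty$. For $x\in M_k(\C)$ put $\rho(x)=\rank(x)/k$. The {\it rank ultraproduct} is the ring
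$$
R(n)=\prod_{i\in I}M_{n_i}(\C)\Big/\{(x_i)\ |\ \lim\rho(x_i)=0\},
$$
with the rank function $\rho((x_i))=\lim\rho(x_i)$ and the metric $\rho(x-y)$. Every unit is represented by invertible matrices. Thus $R(n)^\times$ is the metric ultraproduct of the groups $GL_{n_i}(\C)$, which is called a {\it universal linear sofic group}. When two rank ultraproducts are compared, their index sets and ultrafilters may differ.

We shall use the following language. A {\it space} is a family $V=(V_i)$ of finite-dimensional complex vector spaces such that $\dim V:=\lim \dim(V_i)/n_i$ is finite. A {\it map} of spaces is a family of linear maps, and two maps are identified if their difference has rank $o(n_i)$. Thus $R(n)$ is the endomorphism ring of the space $(\C^{n_i})$. For subspaces of a vector space put
$$
d(U,W)=\dim(U+W)-\dim(U\cap W).
$$
This is a metric for which sum and intersection are $1$-Lipschitz in each variable. A {\it subspace} of a space $V$ is a family of subspaces of the $V_i$, and two such families are identified if $d(U_i,W_i)=o(n_i)$. Sums, intersections, kernels, images and quotients are formed coordinatewise. The usual isomorphism theorems hold, since we have formed the quotient of an abelian category by the Serre subcategory of families of dimension $o(n_i)$.

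The subspaces of $V$ form a complete metric space under $d$, being a metric ultraproduct. In particular every monotone sequence of subspaces converges. A {\it representation} of a group on $V$ is a homomorphism into the automorphism group of $V$. It is {\it irreducible} if $0$ and $V$ are the only invariant subspaces. Every subspace of $(\C^{n_i})$ is the image of an idempotent. Hence a subgroup $\Gamma$ of $R(n)^\times$ is irreducible if and only if $0$ and $1$ are the only idempotents $e$ with $ege=ge$ for all $g\in\Gamma$.

\begin{lem}\label{lem:rank}
Idempotents of the same rank in $R(n)$ are conjugate. Every ring isomorphism $\theta$ between rank ultraproducts preserves $\rho$.
\end{lem}
\begin{proof}
If $(e_i)$ represents an idempotent, then $\ker e_i\oplus\ker(e_i-1)$ has codimension $o(n_i)$. So we may take the $e_i$ to be idempotent matrices. We may also alter their ranks by $o(n_i)$, and the first claim follows.

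Hence $\rho(\theta(e))=h(\rho(e))$ for all idempotents $e$, where $h$ is a function from $[0,1]$ to $[0,1]$. Orthogonal idempotents show that $h(s+t)=h(s)+h(t)$ for $s+t\leq1$. Since $h(1)=1$, the function $h$ is the identity. For arbitrary $x$ choose $y$ with $xyx=x$. Then $xy$ is an idempotent, $\rho(x)=\rho(xy)$ and $\rho(\theta(x))=\rho(\theta(xy))$.
\end{proof}

The next lemma is a form of the theorem on almost invariant subspaces of Wagner \cite{Wa}; see also \cite{KP}. We prove it by the familiar method of minimizing a submodular function.

\begin{lem}\label{lem:fixed}
Let an amenable group $\Gamma$ be represented on a space $V$. Let $W$ be a subspace and $0\leq t\leq1$. Then there is an invariant subspace $U$ such that
$$
t\dim U+(1-t)\dim W-\dim(U\cap W)\leq\sup_{g\in\Gamma}\bigl(\dim W-\dim(W\cap gW)\bigr).
$$
For $t=1/2$ this says that $d(U,W)\leq\sup_g d(W,gW)$. The same holds for a representation on a finite-dimensional vector space with its usual dimension.
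\end{lem}
\begin{proof}
Denote the left-hand side by $\Delta(U,W)$. Let $F(U)$ be the value of a fixed left invariant mean on the function $g\mapsto\Delta(U,gW)$. Then $F$ is non-negative, Lipschitz and $\Gamma$-invariant. The inclusion $(U\cap W)+(U'\cap W)\subset(U+U')\cap W$, applied to each translate of $W$, gives
$$
F(U+U')+F(U\cap U')\leq F(U)+F(U').
$$
Put $\mu=\inf F$. It follows that $F(U+U')-\mu\leq(F(U)-\mu)+(F(U')-\mu)$.

Choose $U_k$ with $F(U_k)\leq\mu+2^{-k}$. As $l\to\infty$, the sums $U_k+\dots+U_l$ increase to a subspace $U^{(k)}$ with $F(U^{(k)})\leq\mu+2^{1-k}$. The $U^{(k)}$ decrease to a minimizer of $F$. Minimizers are closed under sums and limits. So there is one of maximal dimension, and it contains all the others. This largest minimizer $U$ is invariant. Therefore $\Delta(U,W)=F(U)\leq F(W)$, and $F(W)$ is at most the right-hand side. The finite-dimensional case is proved in the same way.
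\end{proof}

\begin{cor}\label{cor:square}
Let an amenable group $\Gamma$ act irreducibly on a space $V$ of dimension $1$, and let $W$ be a subspace of dimension $w$. Then there is $g\in\Gamma$ such that
$$
\dim(W\cap gW)\leq2w^2,\qquad \codim(W+gW)\leq2(1-w)^2.
$$
\end{cor}
\begin{proof}
We may assume that $0<w<1$. Apply Lemma \ref{lem:fixed} with $t=w$. For both $U=0$ and $U=V$ the left-hand side is $w-w^2$. Hence $\inf_g\dim(W\cap gW)\leq w^2$. Choose $g$ with $\dim(W\cap gW)\leq w^2+\min\{w^2,(1-w)^2\}$, and use $\codim(W+gW)=1-2w+\dim(W\cap gW)$.
\end{proof}

\begin{Def}
Let $H_i$ be finite groups and $H=\prod_\omega H_i$. A family of representations $\pi_i$ of $H_i$ on $V_i$ defines a representation of $H$ on the space $(V_i)$. A representation of $H$ is {\it internal} if it is isomorphic to one of this form.
\end{Def}

\begin{lem}\label{lem:internal}
Let $H_i$ and $H$ be as above.

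(1) Finite direct sums, subrepresentations and quotients of internal representations are internal. So is the composition of an internal representation with an automorphism of $H$ given by automorphisms of the $H_i$.

(2) Let $p$ be a prime, let $H_i$ be a subgroup of index $p$ in $H_i'$, and put $H'=\prod_\omega H_i'$. If the restriction to $H$ of a representation $V$ of $H'$ is internal, then $V$ is internal.
\end{lem}
\begin{proof}
(1) Let $(W_i)$ be an invariant subspace for $(\pi_i)$. Choose $h_i\in H_i$ maximizing $d(W_i,\pi_i(h_i)W_i)$. Invariance under $(h_i)$ shows that this maximum is $o(n_i)$. By the finite-dimensional case of Lemma \ref{lem:fixed}, there are $\pi_i$-invariant subspaces $U_i$ with $d(U_i,W_i)=o(n_i)$. This proves the claims on subrepresentations and quotients. The other claims are immediate.

(2) Let $T:V'\to V$ be an $H$-equivariant isomorphism, where $V'$ is given by representations $\pi_i$ of $H_i$. Choose left coset representatives $s_{1,i},\dots,s_{p,i}$ of $H_i$ in $H_i'$, and put $s_a=(s_{a,i})\in H'$. The representations induced from the $\pi_i$ define an internal representation of $H'$ on $\bigoplus_a s_a\otimes V'$. Map this space onto $V$ by the map which is $s_aT$ on the $a$-th summand. For each $h\in H'$ and each $a$ we have $hs_a=s_{a'}h_a$ for some index $a'$ and some $h_a\in H$. Hence the map is $H'$-equivariant, and (1) applies.
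\end{proof}

Let $p$ be a prime. We denote by $\mathcal C_p$ the class of groups $G$ which have a central element $z$ of order $p$ such that all commutators and all $p$-th powers lie in $\langle z\rangle$. This is a first-order condition. Such a group is nilpotent, hence amenable, and has exponent dividing $p^2$. Since $G/\langle z\rangle$ is a vector space over $\mathbb F_p$, the group $G$ is locally finite. Every finite subgroup containing $z$ is joined to $\{1\}$ by a chain of normal subgroups of $G$ in which all successive indices are $p$.

\begin{thm}\label{thm:stable}
Let $G_i\in\mathcal C_p$ and $\Gamma=\prod_\omega G_i$. Let $f_i:G_i\to M_{n_i}(\C)$ be maps such that $f((g_i))=(f_i(g_i))$ defines an injective homomorphism $f:\Gamma\to R(n)^\times$ with irreducible image. Then almost all $G_i$ are finite and $f$ is internal. Moreover there are integers $c_i$ such that $\lim n_i/p^{c_i}=1$.
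\end{thm}
\begin{proof}
Put $V=(\C^{n_i})$. For a finite subgroup $K$ of $G_i$ let $\sigma_i(K)$ be the least value of
$$
\frac1{n_i}\max\Bigl\{\dim\ker T,\ \dim\coker T,\ \max_{h\in K}\rank\bigl(T\pi(h)-f_i(h)T\bigr)\Bigr\},
$$
where $\pi$ runs over the finite-dimensional representations of $K$, and $T$ over the linear maps from the space of $\pi$ to $\C^{n_i}$. Let $H_i\subset G_i$ be finite subgroups and $H=\prod_\omega H_i$. By choosing in each $H_i$ an element where the inner maximum is attained, we see that $f|_H$ is internal if and only if $\lim\sigma_i(H_i)=0$.

{\it Step 1. If the $H_i$ are normal and $\sigma:=\lim\sigma_i(H_i)\leq1/30$, then $\sigma=0$.}
Call a pair $V_0\subset V_1$ of $H$-invariant subspaces of $V$ {\it good} if the representation of $H$ on $V_1/V_0$ is internal. For a good pair,
\begin{equation}\label{eq:good}
\sigma\leq\dim V_0+\codim V_1.
\end{equation}
Indeed, let $\pi$ be given by a family of representations and isomorphic to $V_1/V_0$. Let $T$ be the composition of the isomorphism with a linear section $V_1/V_0\to V_1\subset V$. Then $\ker T=0$ and $\dim\coker T=\dim V_0+\codim V_1$. For every $h\in H$, the image of $T\pi(h)-f(h)T$ lies in $V_0$. This gives (\ref{eq:good}).

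We now produce a good pair. There are an internal representation $\pi$ on a space $V'$ and a map $T:V'\to V$ such that $\dim\coker T\leq\sigma$ and each $T\pi(h)-f(h)T$ has rank at most $\sigma$. Let $W\subset V'\oplus V$ be the graph of $T$. Then $d(W,hW)\leq2\sigma$ for the representation $\pi\oplus f$. By Lemma \ref{lem:fixed} there is an $H$-invariant subspace $U$ with $d(U,W)\leq2\sigma$. Put $V_0=U\cap V$, and let $V_1$ be the projection of $U$ to $V$. Then $V_1/V_0$ is isomorphic to the quotient of the projection of $U$ to $V'$ by $U\cap V'$. So the pair is good by Lemma \ref{lem:internal}. Since $W\cap V=0$, we have
$$
\dim V_0\leq\dim\bigl(U/(U\cap W)\bigr),\qquad
\codim V_1\leq\sigma+\dim\bigl(W/(U\cap W)\bigr).
$$
Both numbers are at most $3\sigma\leq1/10$.

Next we improve good pairs. Let $(V_0,V_1)$ be good and $g\in\Gamma$. Conjugation by $g$ is given by automorphisms of the $H_i$, so $(gV_0,gV_1)$ is good. The representations
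$$
(V_1\cap gV_1)/(V_0\cap gV_0)\quad\text{and}\quad(V_1+gV_1)/(V_0+gV_0)
$$
are respectively a subrepresentation and a quotient of $V_1/V_0\oplus gV_1/gV_0$. Hence the intersection and the sum of the two pairs are good.

Suppose that $\dim V_0\leq\varepsilon$ and $\codim V_1\leq\varepsilon$. Apply Corollary \ref{cor:square} to $V_0$ and pass to the intersection. We get a good pair with the bounds $2\varepsilon^2$ and $2\varepsilon$. Apply the corollary to the larger member of the new pair and pass to the sum. We get a good pair with the bounds $4\varepsilon^2$ and $8\varepsilon^2$. Starting from $1/10$, the iterates of $\varepsilon\mapsto8\varepsilon^2$ tend to $0$. So $\sigma=0$ by (\ref{eq:good}).

{\it Step 2. Let $z_i\in G_i$ be as in the definition of $\mathcal C_p$. For any finite subgroups $K_i\ni z_i$ we have $\lim\sigma_i(K_i)=0$.}
Otherwise there is $0<\eta\leq1/30$ with $\sigma_i(K_i)>\eta$ for almost all $i$. On the other hand $\lim\sigma_i(\{1\})=0$. Follow a chain from $\{1\}$ to $K_i$. For almost all $i$ we find finite normal subgroups $H_i\subset H_i'$ of $G_i$ with
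$$
[H_i':H_i]=p,\qquad\sigma_i(H_i)\leq\eta<\sigma_i(H_i').
$$
By Step 1 the restriction of $f$ to $\prod_\omega H_i$ is internal. By Lemma \ref{lem:internal}(2) so is its restriction to $\prod_\omega H_i'$. Thus $\lim\sigma_i(H_i')=0$, a contradiction.

{\it Step 3. Conclusion.}
We recall Burnside's bound: a finite group $K\subset GL_m(\C)$ of exponent dividing $e$ has order at most $e^{m^3}$. In fact we may take $K$ to be unitary and choose at most $m^2$ elements $k_a\in K$ spanning $\operatorname{span}K$. An element $k\in K$ is determined by the numbers $\Tr(kk_a^*)$, each of which takes at most $e^m$ values.

Suppose that almost all $G_i$ are infinite. Choose finite subgroups $K_i\ni z_i$ of order greater than $(p^2)^{(2n_i)^3}$. By Step 2, the restriction of $f$ to $\prod_\omega K_i$ is isomorphic to a family of representations $\pi_i$ of dimensions $m_i$, and $\lim m_i/n_i=1$. Since $f$ is injective, almost all $\pi_i$ are faithful. This contradicts the bound.

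Hence almost all $G_i$ are finite. Step 2 with $K_i=G_i$ shows that $f$ is isomorphic to a family of representations $\pi_i$ of $G_i$. Let $d_i$ be the largest dimension of an irreducible summand of $\pi_i$, and put $\lambda=\lim d_i/n_i$. If $0<\lambda<1$, these summands form a non-trivial invariant subspace. If $\lambda=0$, suitable sums of irreducible summands form an invariant subspace of dimension $1/2$. Therefore $\lambda=1$. Finally $d_i$ divides $|G_i|$, so it is a power of $p$.
\end{proof}

\section{Fundamental groups}

Let $R=R(n)$ and $t>0$. Choose an integer $k\geq t$ and an idempotent $e$ in $M_k(R)=R(kn)$ with $k\rho(e)=t$. The {\it amplification} $R^t$ is the ring $eM_k(R)e$. Put
$$
\mathcal F(R):=\{t\in\mathbb R_+^\times\ |\ R^t\cong R\}.
$$

\begin{pro}\label{pro:amp}
The ring $R^t$ is isomorphic to $R(m)$ for every family $m$ with $\lim m_i/n_i=t$. If two rank ultraproducts $R$ and $R'$ are isomorphic, then $R^t\cong R'^t$. The set $\mathcal F(R)$ is a multiplicative subgroup of $\mathbb R_+^\times$.
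\end{pro}
\begin{proof}
We may enlarge $k$ without changing the corner, so assume that $k>t$. By Lemma \ref{lem:rank}, $e$ is conjugate to a family of diagonal idempotents of ranks $m_i$. This proves the first claim. An isomorphism $R\to R'$ extends to $M_k(R)$, and the extension preserves rank by the same lemma. This proves the second. The first claim gives $(R^s)^t\cong R^{st}$, and the third follows.
\end{proof}

We call $\mathcal F(R)$ the {\it fundamental group} of $R$. The obstruction of \cite{NW} comes from a set of dimensions on which the fundamental group acts by multiplication. We now define the set that plays this role for $R$.

\begin{Def}\label{def:frame}
A subset $S$ of $R$ is {\it definable} if there are a constant $C\geq1$ and finitely many non-commutative polynomials $P_a(x,y)$, in variables $x$ and $y=(y_1,\dots,y_l)$ and with coefficients in $R$, such that $\varphi(x,y)=\sum_a\rho(P_a(x,y))$ has the following properties:

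(i) for every $x\in S$ there is $y$ with $\varphi(x,y)=0$;

(ii) $\dist(x,S)\leq C\varphi(x,y)$ for all $x$ and $y$.

\noindent
A {\it $p$-frame} in $R$ is a definable irreducible subgroup $\Gamma$ of $R^\times$ such that $\Gamma\in\mathcal C_p$ and $\rho(g-1)\geq1/2$ for all $g\in\Gamma\setminus\{1\}$. We put
$$
D_p(R):=\{t>0\ |\ R^t\text{ contains a $p$-frame}\}.
$$
\end{Def}

\begin{pro}\label{pro:obstruction}
The set $D_p(R)$ depends only on the isomorphism class of the ring $R$. Moreover
$$
\mathcal F(R)\subset\{s\in\mathbb R_+^\times\ |\ sD_p(R)=D_p(R)\}.
$$
\end{pro}
\begin{proof}
By Lemma \ref{lem:rank}, ring isomorphisms carry $p$-frames to $p$-frames. Now use Proposition \ref{pro:amp} and the identity $D_p(R^s)=s^{-1}D_p(R)$.
\end{proof}

We first bound $D_p(R)$ from above. The construction in the next lemma is that of the cluster groups of \cite{KT} and \cite{AT1}.

\begin{lem}\label{lem:cluster}
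Let $\Gamma$ be a $p$-frame in $R(n)$. Then there are groups $G_i\in\mathcal C_p$ and maps $f_i:G_i\to M_{n_i}(\C)$ which define an isomorphism of $\prod_\omega G_i$ onto $\Gamma$.
\end{lem}
\begin{proof}
Choose representatives of the coefficients of the $P_a$. We obtain functions $\varphi_i(x,y)$ on matrices, each taking finitely many values. Put $\psi_i(x)=\min_y\varphi_i(x,y)$. For $x=(x_i)$ we have
$$
\dist(x,\Gamma)\leq C\lim\psi_i(x_i),
$$
and the limit is $0$ if $x\in\Gamma$. Let $S_i=\{x\ |\ \psi_i(x)\leq1/(100C)\}$. Distinct elements of $\Gamma$ have distance at least $1/2$. So every family $x$ with $x_i\in S_i$ is within $1/100$ of a unique element $\gamma(x)\in\Gamma$. Every representative of an element of $\Gamma$ lies in $S_i$ for almost all $i$.

It follows that for almost all $i$ the set $S_i$ is non-empty, and that for all $x,y\in S_i$:

(a) either $\rho(x-y)\leq1/10$ or $\rho(x-y)\geq2/5$;

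(b) there is $z\in S_i$ with $\rho(xy-z)\leq1/20$.

\noindent
Indeed, a family of counterexamples to (a) is excluded by comparing $\gamma(x)$ with $\gamma(y)$. One to (b) is excluded by taking a representative of $\gamma(x)\gamma(y)$.

By (a), the condition $\rho(x-y)\leq1/10$ is an equivalence relation on $S_i$. Let $G_i$ be the set of its classes. Define $[x][y]=[z]$ with $z$ as in (b). Different choices change $z$ by at most $3/10$, so this product is well defined. The assignment $([x_i])\mapsto\gamma(x)$ is well defined and injective by (a), and it is surjective. It is multiplicative because
$$
\rho(\gamma(x)\gamma(y)-\gamma(z))\leq3/100+1/20<1/2.
$$
Thus $\prod_\omega G_i\cong\Gamma$. By \L o\'s's theorem almost all $G_i$ are groups in $\mathcal C_p$, and the remaining indices can be filled in arbitrarily.

Let $f_i(g)$ be a member of the class $g$ on which $\psi_i$ is least. Let $(g_i)$ correspond to $\gamma\in\Gamma$. A representative of $\gamma$ lies in $g_i$ for almost all $i$, so $\lim\psi_i(f_i(g_i))=0$. Hence $(f_i(g_i))$ belongs to the closed set $\Gamma$. It is within $1/100$ of $\gamma$, so it equals $\gamma$.
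\end{proof}

\begin{pro}\label{pro:upper}
If $t\in D_p(R(n))$, then there are integers $c_i$ such that $\lim tn_i/p^{c_i}=1$.
\end{pro}
\begin{proof}
Write $R(n)^t=R(m)$ with $\lim m_i/n_i=t$. Apply Lemma \ref{lem:cluster} and Theorem \ref{thm:stable} to a $p$-frame in $R(m)$.
\end{proof}

It remains to show that $p$-frames exist. We use the existence of quantum expanders, due to Hastings \cite{Ha}: there are $q\in\mathbb N$ and $\kappa>0$ such that for every sufficiently large $r$ one can find unitaries $u_1,\dots,u_q\in M_r(\C)$ with
\begin{equation}\label{eq:expander}
\sum_{a=1}^q\|[x,u_a]\|^2\geq\kappa\|x\|^2\qquad\text{whenever }\Tr(x)=0.
\end{equation}
Here and below $\|x\|^2=\Tr(x^*x)$. Let $v$ be the diagonal matrix whose entries are the $r$-th roots of unity. On $\C^r\otimes\C^r$ define the unitaries
$$
b_0=\sum_{j=1}^re_{jj}\otimes v^j,\qquad b_a=1\otimes u_a\quad(1\leq a\leq q).
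$$
They commute with $x\otimes1$ for every diagonal matrix $x$. For $A\subset\{1,\dots,r\}$ put $V_A=\C^A\otimes\C^r$.

\begin{pro}\label{pro:expansion}
Put $C_0=\max\{1,5/\kappa\}$. For every subspace $W$ of $\C^r\otimes\C^r$ there is a set $A$ such that
$$
d(W,V_A)\leq18C_0\,\partial(W),\qquad\text{where }\ \partial(W)=\sum_{a=0}^qd(W,b_aW).
$$
\end{pro}
\begin{proof}
Let $E$ be the orthogonal projection of $M_r(\C)\otimes M_r(\C)$ onto the span of the elements $e_{jj}\otimes1$. Write $x=x_0\otimes1+x'$ with $x'$ orthogonal to $M_r(\C)\otimes1$. Applying (\ref{eq:expander}) to each block of $x'$ gives $\kappa\|x'\|^2\leq\sum_{a\geq1}\|[x,b_a]\|^2$. Since $\|v^j-v^{j'}\|^2=2r$ for $j\neq j'$, we also have
$$
2\|x_0\otimes1-E(x)\|^2=\|[x_0\otimes1,b_0]\|^2\leq2\|[x,b_0]\|^2+8\|x'\|^2.
$$
Therefore $\|x-E(x)\|^2\leq C_0\sum_{a=0}^q\|[x,b_a]\|^2$.

We may assume that $W\neq0$. Take for $x$ the orthogonal projection $P_W$ onto $W$. Cancelling the projection onto $W\cap b_aW$, we find that
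$$
\|[P_W,b_a]\|^2=\|P_W-P_{b_aW}\|^2\leq d(W,b_aW).
$$
Define $y(W)\in[0,r]^r$ by $y(W)_j=\Tr(P_W(e_{jj}\otimes1))$, and put
$$
Q(y)=\frac1r\sum_{j=1}^ry_j(r-y_j).
$$
Then $\|P_W-E(P_W)\|^2=Q(y(W))$, so $Q(y(W))\leq C_0\partial(W)$. For $s\in\mathbb R^r$ put $t_s=\operatorname{diag}(e^{s_j/2})\otimes1$. This matrix commutes with all $b_a$, so $\partial(t_sW)=\partial(W)$. Hence
\begin{equation}\label{eq:scaled}
Q(y(t_sW))\leq C_0\partial(W)\qquad\text{for all }s\in\mathbb R^r.
\end{equation}

Let $M$ be a matrix whose columns form a basis of $W$. Its rows are indexed by the pairs $(j,k)$. Call a set $B$ of such pairs a {\it base} if the corresponding rows form a basis of the row space. Let $m_B\neq0$ be the associated minor, and let $y^B_j$ be the number of pairs in $B$ with first entry $j$. By the Cauchy--Binet formula,
$$
\Phi(s):=\log\det(M^*t_s^2M)=\log\sum_B|m_B|^2e^{\langle s,y^B\rangle}.
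$$
Since $P_{t_sW}=t_sM(M^*t_s^2M)^{-1}M^*t_s$, differentiation of the first expression gives $\nabla\Phi(s)=y(t_sW)$.

Let $y$ be a convex combination of the $y^B$. By the second expression, $\Phi(s)-\langle s,y\rangle$ is bounded below. For $\varepsilon>0$ let $s_\varepsilon$ minimize $\Phi(s)-\langle s,y\rangle+\varepsilon|s|^2$. Comparison with $s=0$ shows that $\varepsilon|s_\varepsilon|^2$ is bounded. So $\nabla\Phi(s_\varepsilon)-y=-2\varepsilon s_\varepsilon$ tends to $0$ as $\varepsilon\to0$. By (\ref{eq:scaled}), we have $Q(y)\leq C_0\partial(W)$ on the whole convex hull of the $y^B$.

Now fix a base $B$ and put $A=\{j\ |\ y_j^B>r/2\}$. For $j\notin A$ we have $y_j^B\leq2y_j^B(r-y_j^B)/r$. Thus
\begin{equation}\label{eq:first}
\dim W=\sum_jy_j^B\leq\dim V_A+2C_0\partial(W).
\end{equation}
The rows of $M$ with $j\notin A$ have rank $\dim W-\dim(W\cap V_A)$. Extend a maximal independent set of these rows to a base $B'$. Then $\sum_{j\in A}y_j^{B'}=\dim(W\cap V_A)$. Put $y=(y^B+y^{B'})/2$. For $j\in A$ we have $y_j>r/4$ and $r-y_j\geq(r-y_j^{B'})/2$. Hence
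\begin{equation}\label{eq:second}
\dim V_A-\dim(W\cap V_A)=\sum_{j\in A}(r-y_j^{B'})\leq8Q(y)\leq8C_0\partial(W).
\end{equation}
Since $d(W,V_A)=\dim W+\dim V_A-2\dim(W\cap V_A)$, the claim follows from (\ref{eq:first}) and (\ref{eq:second}).
\end{proof}

\begin{pro}\label{pro:lower}
If $n_i=p^{2k_i}$ with integers $k_i\to\infty$, then $R(n)$ contains a $p$-frame.
\end{pro}
\begin{proof}
Fix a large $k$, and put $X=\mathbb F_p^k$ and $r=p^k$. Identify $\C^r$ with $\ell^2(X)$, and a function on $X$ with its multiplication operator. Let $\zeta=e^{2\pi\sqrt{-1}/p}$ and $\mu_p=\langle\zeta\rangle$. All constants implicit in $O(\cdot)$ are independent of $k$.

Let $G$ be the Heisenberg group acting on $\ell^2(X\times X)$. It consists of the products of a scalar in $\mu_p$, a character of $X\times X$ and a translation. It belongs to $\mathcal C_p$ and acts irreducibly. A non-scalar element $g\in G$ is conjugate to $\zeta g$, so its fixed vectors fill at most half of the space. Hence $\rho(g-1)\geq1/2$ for all $g\neq1$. We construct equations for $G$ in three steps.

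{\it Step 1. If $\rho(c^p-1)\leq\varepsilon$ and $\rho([c,b_a])\leq\varepsilon$ for $0\leq a\leq q$, then $\rho(c-F\otimes1)=O(\varepsilon)$ for some $F:X\to\mu_p$.}
Put $W_l=\ker(c-\zeta^l)$ for $0\leq l<p$. These subspaces are independent, and their sum $\ker(c^p-1)$ has codimension at most $\varepsilon r^2$. The operator $b_a$ maps $W_l\cap\ker[c,b_a]$ into $W_l$, so $d(W_l,b_aW_l)\leq2\varepsilon r^2$. By Proposition \ref{pro:expansion} there are sets $A_l$ with $d(W_l,V_{A_l})=O(\varepsilon)r^2$. Since $W_l\cap W_{l'}=0$, we have $|A_l\cap A_{l'}|=O(\varepsilon)r$ for $l\neq l'$. Remove the overlaps to obtain disjoint sets $A_l'$ with $d(W_l,V_{A_l'})=O(\varepsilon)r^2$. Choose $F$ equal to $\zeta^l$ on $A_l'$. Then $c-F\otimes1$ vanishes on $\bigoplus_l(W_l\cap V_{A_l'})$, which has codimension $O(\varepsilon)r^2$.

{\it Step 2. Equations for characters.}
Let $\Sigma$ be the flip of the two tensor factors. Let $w$ be the operator given by $(w\xi)(x,y)=\xi(x+y,y)$. Then $w(F\otimes1)w^{-1}$ is multiplication by $F(x+y)$. Consider the following system in the unknowns $c$ and $c'$:
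\begin{equation}\label{eq:system}
c^p=c'^p=1,\qquad[c,b_a]=[c',b_a]=0\ \ (0\leq a\leq q),\qquad wcw^{-1}=c\,\Sigma c'\Sigma.
\end{equation}
Put $L=\{\lambda\chi\otimes1\ |\ \lambda\in\mu_p,\ \chi\in\widehat X\}$. Every $c=\lambda\chi\otimes1$ in $L$ solves the system together with $c'=\chi\otimes1$.

Conversely, suppose that $c$ and $c'$ satisfy each equation up to normalized rank $\varepsilon$. We claim that $\dist(c,L)=O(\varepsilon)$. By Step 1 we may replace $c$ and $c'$ by $F\otimes1$ and $F'\otimes1$. The rank of a diagonal matrix is the size of its support. So $F(x+y)=F(x)F'(y)$ for all but a proportion $O(\varepsilon)$ of the pairs $(x,y)$. This is the linearity test of Blum, Luby and Rubinfeld \cite{BLR}, and we recall its Fourier analysis:
$$
1-O(\varepsilon)\leq\bigl|\mathbb E_{x,y}F(x+y)\overline{F(x)F'(y)}\bigr|
=\Bigl|\sum_\chi|\widehat F(\chi)|^2\,\overline{\widehat{F'}(\chi)}\Bigr|\leq\max_\chi|\widehat F(\chi)|.
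$$
Let $\chi$ attain the maximum and put $F_0=F\overline\chi$. Then
$$
\mathbb E_{x,x'}|F_0(x)-F_0(x')|^2=2(1-|\widehat F(\chi)|^2)=O(\varepsilon).
$$
As $F_0$ takes values in $\mu_p$, it is constant outside a set of proportion $O(\varepsilon)$. This proves the claim.

{\it Step 3. Equations for $G$.}
Let $J$ be the Fourier transform on the first tensor factor. Put $g_1=1$, $g_2=\Sigma$, $g_3=J$ and $g_4=\Sigma J$. Then $G$ is the product of the four sets $g_lLg_l^{-1}$. Take four copies of (\ref{eq:system}) in unknowns $c_l,c_l'$, and add the equation
$$
x=(g_1c_1g_1^{-1})(g_2c_2g_2^{-1})(g_3c_3g_3^{-1})(g_4c_4g_4^{-1}).
$$
Every $x\in G$ extends to a solution. If each equation holds up to normalized rank $\varepsilon$, then $\dist(x,G)=O(\varepsilon)$ by Step 2.

Now let $G_i$ be this group for $k=k_i$, and let $\Gamma$ be the image of $\prod_iG_i$ in $R(n)$. The form of the equations does not depend on $k$, so $\Gamma$ is definable. It is isomorphic to $\prod_\omega G_i$, so it lies in $\mathcal C_p$, and it satisfies $\rho(g-1)\geq1/2$ for $g\neq1$. By the proof of Lemma \ref{lem:internal}(1), a $\Gamma$-invariant subspace is represented by $G_i$-invariant subspaces. Hence $\Gamma$ is irreducible.
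\end{proof}

For a prime $p$ and $R=R(n)$, define an element of the compact group $\mathbb R/(\log p)\mathbb Z$ by
$$
\ell_p(R)=\lim_{i\to\omega}\,(\log n_i\bmod\log p).
$$

\begin{thm}\label{thm:main}
Let $R$ and $R'$ be rank ultraproducts of complex matrix algebras whose sizes tend to infinity. If $R$ and $R'$ are isomorphic as rings, then $\ell_p(R)=\ell_p(R')$ for every prime $p$. Furthermore $\mathcal F(R)=\{1\}$.
\end{thm}
\begin{proof}
Let $R=R(n)$. Choose integers $k_i$ with $p^{2k_i}\leq n_i<p^{2k_i+2}$, and put $t=\lim p^{2k_i}/n_i\in[p^{-2},1]$. By Propositions \ref{pro:amp} and \ref{pro:lower} we have $t\in D_p(R)$. Together with Proposition \ref{pro:upper} this gives
$$
\emptyset\neq D_p(R)\subset\{t>0\ |\ \log t\equiv-\ell_p(R)\bmod\log p\}.
$$
Thus $D_p(R)$ determines $\ell_p(R)$, and it lies in one coset of $p^{\mathbb Z}$. By Proposition \ref{pro:obstruction}, $\ell_p(R)$ is an isomorphism invariant and $\mathcal F(R)\subset p^{\mathbb Z}$. Hence $\mathcal F(R)\subset2^{\mathbb Z}\cap3^{\mathbb Z}=\{1\}$.
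\end{proof}

In particular the amplifications $R^t$, $t>0$, are pairwise non-isomorphic.

To pass to groups we use a theorem of Golubchik and Mikhalev \cite{GM}. Let $A$ and $B$ be unital associative rings in which $2$ is invertible, and suppose that $GL_3(A)\cong GL_3(B)$. Their theorem provides central idempotents $e\in M_3(A)$ and $e'\in M_3(B)$ such that $eM_3(A)$ is isomorphic to $e'M_3(B)$, and $(1-e)M_3(A)$ is anti-isomorphic to $(1-e')M_3(B)$.

\begin{cor}\label{cor:group}
If the universal linear sofic groups $R^\times$ and $R'^\times$ are isomorphic as abstract groups, then $\ell_p(R)=\ell_p(R')$ for every prime $p$. The groups $(R^t)^\times$, $t>0$, are pairwise non-isomorphic.
\end{cor}
\begin{proof}
We have $R\cong M_3(R^{1/3})$, and similarly for $R'$. By Lemma \ref{lem:rank}, the only central idempotents of these rings are $0$ and $1$. So $R$ is isomorphic or anti-isomorphic to $R'$. Transposition is an anti-automorphism of $R'$, so $R\cong R'$ in both cases. Now apply Theorem \ref{thm:main}.
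\end{proof}

We regard a ring with a rank function as a metric structure in the sense of \cite{BBHU}, with the ring operations and the metric $\rho(x-y)$. By the Keisler--Shelah theorem \cite{BBHU}, elementarily equivalent metric structures have isomorphic ultrapowers.

\begin{cor}\label{cor:theory}
If $R$ and $R'$ are elementarily equivalent, then $\ell_p(R)=\ell_p(R')$ for every prime $p$. The structures $R^t$, $t>0$, have pairwise distinct theories.
\end{cor}
\begin{proof}
An ultrapower of $R(n)$ is again a rank ultraproduct. It is taken over a product of ultrafilters, with the sizes $n_{(j,i)}=n_i$, so it has the same invariants $\ell_p$. The first claim follows from Theorem \ref{thm:main}. The second follows from $\ell_p(R^t)=\ell_p(R)+\log t$ for $p=2,3$.
\end{proof}

\begin{ex}
For each $t\in[1,2)$ choose a free ultrafilter $\omega_t$ on $\mathbb N$ containing the set $\{\lfloor t2^k\rfloor\ |\ k\in\mathbb N\}$. Let $R_t$ be the rank ultraproduct of $(M_n(\C))_{n\in\mathbb N}$ along $\omega_t$. Then $\ell_2(R_t)=\log t$. We obtain continuum many rank ultraproducts which have distinct theories and non-isomorphic unit groups. By \L o\'s's theorem, there is a sentence whose value in $(M_n(\C),\rho)$ has no limit as $n\to\infty$.
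\end{ex}

\begin{ex}
Let $n_i=2^i$ and $m_i=3\cdot2^i$. Then $\ell_2(R(n))=0$ and $\ell_2(R(m))=\log3\neq0$. So the rank ultraproducts of $GL_{2^i}(\C)$ and of $GL_{3\cdot2^i}(\C)$ are not isomorphic, whichever free ultrafilters are used.
\end{ex}

\begin{ex}
Let $N$ be von Neumann's continuous ring, that is, the completion of $\varinjlim M_{2^k}(\C)$ in the rank metric. It is isomorphic to $M_2(N)$ as a rank ring, and the same is then true of each of its ultrapowers. By Theorem \ref{thm:main}, $N$ is not elementarily equivalent to any rank ultraproduct of complex matrix algebras.
\end{ex}

\begin{rem}
The proof of Proposition \ref{pro:expansion} uses inner products in an essential way. We do not know whether Theorem \ref{thm:main} holds for matrix algebras over a fixed finite field.
\end{rem}

\end{document}
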